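\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}

\newcommand{\pf}{\noindent{\em Proof.}\ }
\newcommand{\qed}{\hfill $\Box$\medskip}
\newcommand{\head}[1]{\medskip\noindent{\em #1}\par\nopagebreak\medskip}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ct}[1]{\langle #1\rangle}

\begin{document}

\title{The Unit Roots of the Dwork Family\\ by Counting Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of J.-D.~Yu's $p$-adic formula for the
unit roots of the Dwork family of Calabi-Yau hypersurfaces, including the
analytic continuation of $F(x)/F(x^p)$. Modulo each power of $p$, the
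point count over a large field and a ratio of hypergeometric series are
both expanded as finite sums. At a Teichm\"uller point the two sums agree
term by term.
\end{abstract}

\section{Introduction}

The idea of the proof can already be seen for plane cubics modulo $p$,
so we begin there.

\head{(a) The Hesse pencil}

Let $q$ be a power of a prime $p\neq3$, and let $t\in\FF_q^\times$.
Consider the cubic $V_t: X_1^3+X_2^3+X_3^3=3tX_1X_2X_3$, together with
\[ h=1-\frac y3\cdot\frac{X_1^3+X_2^3+X_3^3}{X_1X_2X_3},\qquad
   F(x)={}_2F_1\left(\frac13,\frac23;1;x\right). \]
Write $\ct{\cdot}$ for the constant term with respect to the $X_i$.
The Chevalley-Warning argument gives
\[ 1-\#V_t(\FF_q)\equiv\ct{h^{q-1}}\big|_{y=1/t}\pmod p. \]
On the other hand $\ct{1/h}=F(x)$ with $x=y^3$, and the identity
$1/h=h^{q-1}/h^q$ leads to
\[ F(x)/F(x^q)\equiv\ct{h^{q-1}}\pmod p. \]
Modulo $p$, then, the trace of Frobenius is a value of $F(x)/F(x^q)$
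because both are given by the same constant term. We shall carry out these
two classical computations modulo $p^s$.

\head{(b) The Dwork family}

Fix $n\geq2$ and a prime $p\nmid n+1$. The prime $2$ is allowed.

\medskip\noindent{\em Definition.}
The {\em Dwork family} consists of the hypersurfaces
\[ V_t:\ X_1^{n+1}+\cdots+X_{n+1}^{n+1}=(n+1)\,t\,X_1\cdots X_{n+1} \]
in $\PP^n$. We attach to it the hypergeometric series
\[ F(x)={}_nF_{n-1}\left(\begin{array}{c}
   \frac1{n+1},\dots,\frac n{n+1}\\ 1,\dots,1\end{array};x\right)
   =\sum_{i\geq0}\frac{((n+1)i)!}{(i!)^{n+1}}
   \left(\frac{x}{(n+1)^{n+1}}\right)^i\in\ZZ_p[[x]]. \]
The {\em Hasse invariant} $H(x)$ is the sum of the terms of $F$ of degree
less than $p$.

\medskip
Yu \cite[Theorem 4.3]{Yu}, extending results of Dwork \cite[\S6]{Dw},
proved that $f(x)=F(x)/F(x^p)$ continues analytically away from the
zeros of $H$ modulo $p$, and that its values at Teichm\"uller points give
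the unit root of $V_t$. This is Theorem \ref{main} below.

Our proof runs as follows. Put $x=y^{n+1}$, and let $Q$ be a large power
of $p$. Modulo $p^s$, the number $(-1)^{n+1}(\#V_t(\FF_Q)-1)$ is the value
of a polynomial $S_Q(y)$ at the Teichm\"uller lifting of $1/t$. We find
finitely many polynomials $c_{Q,u}$ and rational functions $w_u$ such that
\begin{equation}\label{idea}
 S_Q(y)\equiv\sum_u c_{Q,u}(y)\,w_u(y),\qquad
 \frac{F(x)}{F(x^Q)}\equiv\sum_u c_{Q,u}(y)\,w_u(y^Q)\pmod{p^s}.
\end{equation}
The second congruence also holds for $Q=p$, where it gives the analytic
continuation. At a Teichm\"uller point we have $y^Q=y$, so the two sums
coincide. This gives the unit root.

Several proofs are known. Yu gives two. One uses unit-root $F$-crystals
and an explicit horizontal section. The other uses the Artin-Mazur formal
group, through the results of \cite{St,SB}. Adolphson and Sperber
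\cite{AS} treat much more general families by means of a splitting
function, $p$-adic Banach spaces and Dwork's trace formula. The analytic
continuation alone follows from congruences that have elementary proofs
\cite{SvS,MV,Vl}. The resulting limit is identified with the unit root in
\cite{HLYY} through crystalline cohomology, and in \cite[Appendix]{BV1}
through a trace formula.

The closest work is that of Beukers and Vlasenko \cite{BV1,BV2}. For odd
$p$ they let a Cartier operator act on a $p$-adically completed module of
rational functions and split off its unit-root part. We borrow two ideas
from them. Lemma \ref{key} is a weak form, modulo $p^s$, of their
splitting \cite[\S4]{BV1}, which has its origin in Katz's paper \cite{Ka}.
The functionals $\om\mapsto\ct{\om K^Q}$ in (\ref{factor}) are their
``periods mod $m$'' \cite[\S5]{BV1}, \cite[\S4]{BV2}. In addition, the
operator $\psi$ below is Dwork's, and Lemma \ref{count} is a variant of
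the count behind Harvey's formula \cite[Theorem 3.1]{Ha}.

The simplification has two sources. First, we fix one pole order $p^s$,
equal to the modulus. Lemma \ref{key} then needs no $p$-adic estimates and
no completed module. Second, the comparison (\ref{idea}) replaces the
whole passage from the congruences to the zeta function, so that no
crystal, formal group or operator trace has to be constructed. The only
result we quote is the standard formula (\ref{Lef}), which serves to say
what a unit root is. We do not recover the sharp moduli of Dwork's
congruences, and the theorem does not require them.

\section{Preliminary}

\head{(a) Unit roots and analytic functions}

Let $q=p^r$ and $t\in\FF_q$ with $t^{n+1}\neq1$, so that $V_t$ is smooth.
Let $\alpha_1,\dots,\alpha_b\in\CC_p$ be the eigenvalues of the $q$-power
Frobenius on the primitive middle cohomology of $V_t$. They are algebraic
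integers, the same for crystalline and $\ell$-adic cohomology \cite{KM}.
As for any smooth hypersurface in $\PP^n$,
\begin{equation}\label{Lef}
 \#V_t(\FF_{q^k})=1+q^k+\cdots+q^{(n-1)k}+(-1)^{n+1}\sum_j\alpha_j^k
 \qquad(k\geq1).
\end{equation}
A {\em unit root} of $V_t$ is an $\alpha_j$ with $|\alpha_j|_p=1$. (For odd
$n$ the middle cohomology has one more eigenvalue, $q^{(n-1)/2}$, which is
not a unit.)

Let $\RR$ be the $p$-adic completion of $\ZZ_p[x,H(x)^{-1}]$. Since
$H(0)=1$, the ring $(\ZZ/p^s)[x,H^{-1}]$ embeds in $(\ZZ/p^s)[[x]]$. Thus
$\RR$ consists of the series in $\ZZ_p[[x]]$ whose reduction modulo $p^s$
lies in $(\ZZ/p^s)[x,H^{-1}]$ for every $s$. An element of $\RR$ has a
value at each point of the Witt ring $W(\FF_q)$ where $H$ is a unit.

\head{(b) Constant terms}

Let $L=\{u\in\ZZ^{n+1}:\sum u_i=0\}$ and
$\Lambda=\ZZ_p[X^u:u\in L][[y]]$. We write an element of $\Lambda$ as
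$\om=\sum_u a_uX^u$ with $a_u\in\ZZ_p[[y]]$, and put $\ct\om=a_0$. The
{\em support} of $\om$ is the set of $u$ with $a_u\neq0$. Set
\[ x=y^{n+1},\qquad
   h=1-\frac y{n+1}\cdot
   \frac{X_1^{n+1}+\cdots+X_{n+1}^{n+1}}{X_1\cdots X_{n+1}}
   \in\Lambda^\times. \]
The geometric series and the multinomial theorem give $\ct{1/h}=F(x)$.

The letters $Q$ and $m$ always denote powers of $p$. For $\om\in\Lambda$
we have
\begin{equation}\label{Frob}
 \om^Q\equiv\om(y^Q,X^Q)\pmod p,\qquad
 \om^{Qm}\equiv\om(y^Q,X^Q)^m\pmod m.
\end{equation}
The second congruence follows from the first, because $a\equiv b$ modulo
$p^i$ implies $a^p\equiv b^p$ modulo $p^{i+1}$ for $i\geq1$.

For $N\geq1$ consider the finite set
\[ I_N=\{u\in L: u_i>-N\text{ for all }i\}. \]
We use three evident facts about it.
\begin{itemize}
\item If $A$ is supported in $I_N$, then $Ah$ is supported in $I_{N+1}$.
In particular $h^{N-1}$ is supported in $I_N$.
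\item For $u\in L$, we have $Qu\in I_{QN}$ if and only if $u\in I_N$.
\item $I_1=\{0\}$, and hence $I_Q\cap QL=\{0\}$.
\end{itemize}

\begin{Lemma}\label{Hasse}
Modulo $p$ we have $F(x)/F(x^p)\equiv H(x)$ and
$\ct{h^{Q-1}}\equiv H(x)^{(Q-1)/(p-1)}$.
\end{Lemma}

\pf
By (\ref{Frob}), $1/h\equiv h^{Q-1}/h(y^Q,X^Q)$. Since
$I_Q\cap QL=\{0\}$, taking constant terms gives
$F(x)\equiv\ct{h^{Q-1}}F(x^Q)$. Now $\ct{h^{p-1}}$ is a polynomial in $x$
of degree less than $p$, so the case $Q=p$, read modulo $x^p$, shows that
$\ct{h^{p-1}}\equiv H$. Hence $H\equiv F(x)/F(x^p)\equiv F^{1-p}$, and
$\ct{h^{Q-1}}\equiv F^{1-Q}\equiv H^{(Q-1)/(p-1)}$.
\qed

\section{Factorization of constant terms}

From now on $m=p^s$ with $s\geq1$.

\begin{Lemma}\label{key}
Let $\om=A/h^m$, where $A\in\Lambda$ is supported in $I_m$. If $\ct\om=0$,
then the coefficient of $X^u$ in $\om$ is divisible by $m$ for every
$u\in m^sL$.
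\end{Lemma}

\pf
Define $\psi(\sum a_uX^u)=\sum a_{mu}X^u$. This map preserves constant
terms, and $\psi(\eta\cdot\theta(y,X^m))=\psi(\eta)\,\theta$ for
$\eta,\theta\in\Lambda$. Put $h_j=h(y^{m^j},X)$. We show by induction that
for $0\leq j\leq s$,
\begin{equation}\label{ind}
 \psi^j\om\equiv p^jA_j/h_j^m\pmod m
 \quad\text{with $A_j$ supported in $I_m$.}
\end{equation}
The case $j=0$ is given, and the case $j=s$ is the lemma.

Assume (\ref{ind}) for some $j<s$, and put $\eta=A_j/h_j^m$. Taking
constant terms in (\ref{ind}) shows that $p$ divides $\ct\eta$. The first
congruence in (\ref{Frob}) and the equality $I_m\cap mL=\{0\}$ give
\[ \psi\eta\equiv\psi(A_j)/h_{j+1}=\ct{A_j}/h_{j+1}\pmod p. \]
Take constant terms here. Since $\ct{1/h_{j+1}}$ is invertible in
$\ZZ_p[[y]]$, we see that $p$ divides $\ct{A_j}$, and therefore $p$
divides $\psi\eta$.

Now write $\eta=A_jh_j^{m^2-m}/h_j^{m^2}$. The second congruence in
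(\ref{Frob}) gives
\[ \psi\eta\equiv B/h_{j+1}^m\pmod m,\qquad B=\psi(A_jh_j^{m^2-m}). \]
As $A_jh_j^{m^2-m}$ is supported in $I_{m^2}$, the element $B$ is supported
in $I_m$. It is divisible by $p$ because $\psi\eta$ is. So (\ref{ind})
holds for $j+1$ with $A_{j+1}=B/p$.
\qed

For $u\in I_m$ define
\[ w_u(y)=\frac{\ct{X^uh^{-m}}}{F(x)},\qquad
   c_{Q,u}(y)=\ct{X^{-Qu}h^{Qm-1}},\qquad
   S_Q(y)=\sum_{u\in I_m}\ct{(X^{-u}h^m)^{Q-1}}. \]
Here $w_u\in\ZZ_p[[y]]$, while $c_{Q,u}$ and $S_Q$ are polynomials. Let
\[ R_m=(\ZZ/m)[y,H(x)^{-1}]\subset(\ZZ/m)[[y]]. \]
Since $p$ is nilpotent in $R_m$, a polynomial congruent modulo $p$ to a
power of $H(x)$ is invertible in $R_m$. This applies to $\ct{h^{Q-1}}$, by
Lemma \ref{Hasse}. It also applies to $H(x^p)$, so $R_m$ is stable under
$y\mapsto y^p$.

\begin{Prop}\label{sums}
The reduction of each $w_u$ modulo $m$ lies in $R_m$. Moreover, modulo $m$,
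\begin{align}
 S_Q(y)&\equiv\sum_{u\in I_m}c_{Q,u}(y)\,w_u(y)
   &&\text{for } Q\geq m^{s+1},\label{sum1}\\
 \frac{F(x)}{F(x^Q)}&\equiv\sum_{u\in I_m}c_{Q,u}(y)\,w_u(y^Q)
   &&\text{for all } Q.\label{sum2}
\end{align}
\end{Prop}

\pf
Let $Q\geq m^{s+1}$ and $K\in\Lambda$. Modulo $m$, the power
$K^Q\equiv K(y^{Q/m},X^{Q/m})^m$ is supported in $m^sL$. By the definition
of $w_u$, the element $\om=(X^u-w_uh^{m-1})/h^m$ has constant term zero.
So Lemma \ref{key} gives $\ct{\om K^Q}\equiv0$, that is,
\begin{equation}\label{factor}
 \ct{X^uh^{-m}K^Q}\equiv w_u\,\ct{h^{-1}K^Q}\pmod m.
\end{equation}
Taking $K=h$, we get $w_u\equiv\ct{X^uh^{Q-m}}/\ct{h^{Q-1}}$, which lies in
$R_m$. Taking $K=X^{-u}h^m$ and summing over $u$, we get (\ref{sum1}).

For any $Q$, (\ref{Frob}) gives
\[ F(x)=\ct{h^{Qm-1}h^{-Qm}}\equiv\ct{h^{Qm-1}\,h(y^Q,X^Q)^{-m}}\pmod m. \]
The second factor is supported in $QL$. The first contains $X^{Qu}$ only
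for $u\in I_m$, and then with coefficient $c_{Q,u}$. For such $u$, the
coefficient of $X^{-Qu}$ in the second factor is $F(x^Q)\,w_u(y^Q)$. This
proves (\ref{sum2}).
\qed

\section{The unit root and the method of Chevalley and Warning}

\head{(a) The number of points}

\begin{Lemma}\label{count}
Let $Q\geq m$ and $t\in\FF_Q^\times$, and let $\hat y\in W(\FF_Q)$ be the
Teichm\"uller lifting of $1/t$. Then
\[ \#V_t(\FF_Q)-1\equiv(-1)^{n+1}S_Q(\hat y)\pmod m. \]
\end{Lemma}

\pf
The form $P=X_1\cdots X_{n+1}\,h(\hat y,X)$ has degree $n+1$, and its
reduction modulo $p$ defines $V_t$. Let $\Xi=\{\xi\in W(\FF_Q):\xi^Q=\xi\}$
be the set of Teichm\"uller representatives. We sum $P^{(Q-1)m}$ over
$\Xi^{n+1}$ in two ways, working modulo $m$.

A summand is $0$ if $P$ vanishes modulo $p$ at the point, and is $1$
otherwise. So the sum is
\[ Q^{n+1}-1-(Q-1)\,\#V_t(\FF_Q)\equiv\#V_t(\FF_Q)-1. \]

On the other hand, $\sum_{\xi\in\Xi}\xi^e\equiv-1$ if $e$ is a positive
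multiple of $Q-1$, and this sum is $\equiv0$ for every other $e\geq0$.
Hence a monomial of $P^{(Q-1)m}$ contributes only if it is $X^{(Q-1)a}$
with all $a_i$ positive integers, and then it contributes $(-1)^{n+1}$
times its coefficient. By homogeneity $a=u+(m,\dots,m)$ with $u\in I_m$,
and the coefficient is the value of $\ct{(X^{-u}h^m)^{Q-1}}$ at $\hat y$.
\qed

\head{(b) The unit root}

\begin{Thm}[Yu]\label{main}
Let $n\geq2$, let $p\nmid n+1$, and put $f(x)=F(x)/F(x^p)\in\ZZ_p[[x]]$.
\begin{enumerate}
\item[{\rm(1)}] The series $f$ belongs to $\RR$, and hence to the $p$-adic
completion of $\ZZ_p[x,(x(1-x)H(x))^{-1}]$.
\item[{\rm(2)}] Let $q=p^r$ and $t\in\FF_q^\times$. Suppose that
$\lam=t^{-(n+1)}$ satisfies $\lam\neq1$ and $H(\lam)\neq0$, and write
$\hat\lam$ for its Teichm\"uller lifting. Then $V_t$ has exactly one unit
root, counted with multiplicity, namely
\[ \pi=f(\hat\lam)f(\hat\lam^p)\cdots f(\hat\lam^{p^{r-1}}). \]
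\end{enumerate}
\end{Thm}

\pf
(1) By Proposition \ref{sums}, using (\ref{sum2}) with $Q=p$, the reduction
of $f$ modulo $m$ lies in $R_m$. So for some $e$ the series $H(x)^ef(x)$
is a polynomial in $y$ modulo $m$. Being a series in $x$, it is then a
polynomial in $x$ modulo $m$. As $m=p^s$ is arbitrary, $f\in\RR$.

(2) Let $\hat y$ be the Teichm\"uller lifting of $1/t$, so that
$\hat y^{n+1}=\hat\lam$. Since $H(\hat\lam)$ is a unit, $y\mapsto\hat y$
defines a ring homomorphism $R_m\to W(\FF_q)/m$. Take $Q=q^k\geq m^{s+1}$.
Both (\ref{sum1}) and (\ref{sum2}) are identities in $R_m$, so we may
evaluate them at $\hat y$. Their right sides take the same value, because
$\hat y^Q=\hat y$. The left side of (\ref{sum2}) equals
$\prod_{0\leq i<rk}f(x^{p^i})$, and its value is $\pi^k$. Hence
(\ref{Lef}) and Lemma \ref{count} give
\[ \sum_j\alpha_j^k\equiv S_Q(\hat y)\equiv\pi^k\pmod m. \]
Since $m$ is arbitrary, $\sum_j\alpha_j^k-\pi^k$ tends to $0$ in $\CC_p$
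as $k\to\infty$. The Taylor series of the rational function
\[ \sum_j\frac1{1-\alpha_jT}-\frac1{1-\pi T} \]
therefore converges on $|T|_p\leq1$, and the function has no pole in this
disc. By Lemma \ref{Hasse} we have $f\equiv H$ modulo $p$, so $\pi$ is a
unit. It follows that $\pi$ occurs exactly once among the $\alpha_j$, and
that no other $\alpha_j$ is a unit.
\qed

\noindent{\em Remark.}
Part (1) also gives the continuation of the ratios $F^{(i)}/F$
\cite[Proposition 4.4]{Yu}. Indeed, $f$ is invertible in $\RR$, and $\RR$
is stable under $d/dx$ and under $x\mapsto x^p$. From
$F=\prod_{j\geq0}f(x^{p^j})$ we get
\[ F'/F=\sum_{j\geq0}p^jx^{p^j-1}(f'/f)(x^{p^j})\in\RR. \]
Then $F^{(i+1)}/F=(F^{(i)}/F)'+(F^{(i)}/F)(F'/F)$ lies in $\RR$ by
induction.

\medskip\noindent{\em Remark.}
The Fermat polynomial was needed only to recognize $\ct{1/h}$ as a
hypergeometric series in $y^{n+1}$. The same proof applies to the smooth
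members of any pencil $X_1\cdots X_{n+1}=yG(X)$, where $G$ is a form of
degree $n+1$ over $\ZZ_p$. One takes $h=1-yG/(X_1\cdots X_{n+1})$, $x=y$
and $F=\ct{1/h}$.

\end{document}
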